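\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\mov}{\mathrm{mov}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\opk}{\mathrm{op}K}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Equivariant and ordinary $K$-theory of singular varieties}
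\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Merkurjev's spectral sequence, which relates torus-equivariant and ordinary $K$-theory, to perfect complexes on singular varieties. It converges to a direct summand of $K$-theory. For complete complex varieties we compute the complementary summand, and detect it with the cotangent complex. As an application, almost every Schubert variety has an uncountable Grothendieck group of vector bundles, and its equivariant $K$-theory does not surject onto that group. For the Schubert divisor in $\Gr(d,n)$, surjectivity holds exactly when $d(n-d)<2n$. We also answer a question of Anderson, Gonzales, and Payne about toric varieties.
\end{abstract}

\maketitle

\section{Introduction}

Much of the usefulness of equivariant $K$-theory comes from the fact that it determines ordinary $K$-theory. If a split torus $T$ acts on a smooth variety $X$, Merkurjev's theorem gives a spectral sequence
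\[
 E^2_{p,q}=\Tor_p^{R(T)}\bigl(K^T_q(X),\ZZ\bigr)\Longrightarrow K_{p+q}(X),
\]
and in particular the forgetful map $K_T^\circ(X)\to K^\circ(X)$ of Grothendieck groups is surjective \cite{merkurjev}. One can therefore compute at the fixed points and then forget the action.

On a singular variety the same is true for coherent sheaves. It fails for vector bundles: Anderson, Gonzales, and Payne used operational Riemann-Roch to find projective toric threefolds whose forgetful map is not surjective \cite[Theorem~1.7]{agp}. Their obstruction lives in Chow cohomology, and they asked whether there are others \cite[Question~7.2]{agp}.

Here we determine how much of the ordinary $K$-theory of a singular variety the spectral sequence sees, and we compute what it misses. The missing part is invisible to operational $K$-theory. It turns out to be nonzero for almost all Schubert varieties, although these are paved by affine spaces and have rational singularities.

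Throughout, $K$-theory means the $K$-theory of perfect complexes, including its negative groups. For projective $X$, the group $K^\circ(X)=K_0(X)$ is the Grothendieck group of vector bundles. Our $T$-schemes are separated, of finite type over a field $k$, and covered by invariant affine open sets.

\subsection*{The spectral sequence}

Call a module over a group \emph{unipotent} if it is killed by a power of the augmentation ideal.

\begin{theorem}\label{t.ss}
For every $T$-scheme $X$ there are a decomposition
\[
 K_n(X)=K_n(X)^{\un}\oplus K_n(X)^{\mov}
\]
and a spectral sequence
\[
 E^2_{p,q}=\Tor_p^{R(T)}\bigl(K^T_q(X),\ZZ\bigr)\Longrightarrow K_{p+q}(X)^{\un},
\]
both natural for equivariant morphisms. The edge map is the forgetful map.

The summand $K_n(X)^{\mov}$ is a $\QQ$-vector space in characteristic zero, and a $p$-primary torsion group in characteristic $p$. It maps to zero in homotopy $K$-theory, and it vanishes when $X$ is smooth. If $k$ is not algebraic over a finite field, then $K_n(X)^{\un}$ is the largest unipotent $T(k)$-submodule of $K_n(X)$.
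\end{theorem}

We call $K_n(X)^{\mov}$ the \emph{moving part}. It follows that there are exactly two obstructions to lifting classes.

\begin{cor*}
The cokernel of $K_T^\circ(X)\to K^\circ(X)$ is the direct sum of $K^\circ(X)^{\mov}$ and a group with a finite filtration whose graded pieces are $E^\infty_{p,-p}$, for $p\ge 1$.
\end{cor*}

\subsection*{The moving part}

Let $\LL_X$ be the cotangent complex of $X$ over $k$, and write
\[
 H^{p,q}(X)=H^q\bigl(X,\textstyle\bigwedge^p\LL_X\bigr)
\]
for the cohomology of its derived exterior powers. These are representations of $T$.

\begin{theorem}\label{t.criterion}
Let $X$ be a complete $T$-scheme over $\CC$. Then $K^\circ(X)^{\mov}=0$ if and only if $T$ acts trivially on $H^{p,q}(X)$ for all $q>p$. Otherwise $K^\circ(X)^{\mov}$ is uncountable.
\end{theorem}

\noindent Proposition~\ref{p.hc} identifies the moving part in every degree, in terms of cyclic homology.

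\begin{remark}
The proof of Theorem~\ref{t.ss} adapts the classical argument for the fundamental theorem of $K$-theory, in the twisted form due to Farrell-Hsiang and Grayson \cite{fh,grayson}. Theorem~\ref{t.criterion} rests on the trace methods of Corti\~nas, Haesemeyer, Schlichting, and Weibel \cite{chsw,chw}. Gubeladze discovered that projective toric varieties can have huge Grothendieck groups \cite{gubeladze}, and trace methods were applied to toric varieties in \cite{chww}.
\end{remark}

\subsection*{Applications to Schubert varieties and toric varieties}

In the remaining statements the ground field is $\CC$. For Schubert varieties, $T$ is the usual maximal torus.

\begin{theorem}\label{t.divisor}
Let $X$ be the Schubert divisor in the Grassmannian $\Gr(d,n)$, and set $N=d(n-d)$. The map $K_T^\circ(X)\to K^\circ(X)$ is surjective if and only if $N<2n$. When $N\ge 2n$, its cokernel is uncountable, and so is $K_{2n-N}(X)$.
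\end{theorem}

\noindent Up to duality, the surjective cases are $d\le 2$, and $d=3$ with $n\le 8$. The first failure occurs in $\Gr(4,8)$. A localization argument spreads this one example to almost all Schubert varieties.

\begin{theorem}\label{t.almost}
Let $G$ be a simple group of rank $\ell$. Among the Schubert varieties $X\subseteq G/B$, the proportion for which $K_T^\circ(X)\to K^\circ(X)$ has uncountable cokernel is at least
\[
 1-\bigl(1-\tfrac{1}{8!}\bigr)^{\lfloor \ell/8\rfloor}.
\]
Among the $2^n$ Schubert varieties in the Grassmannians of $\CC^n$, the proportion is at least $1-(1-2^{-8})^{\lfloor n/8\rfloor}$.
\end{theorem}

\noindent Finally, we answer the question mentioned above.

\begin{theorem}\label{t.toric}
For the toric cubic threefold $X=\{x_1x_2x_3=x_0^3\}\subset\PP^4$, the map $A_T^*(X)_\QQ\to A^*(X)_\QQ$ is surjective, but $K_T^\circ(X)\to K^\circ(X)$ has uncountable cokernel.
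\end{theorem}

\begin{remark}
The number $N-2n$ is familiar from the study of \emph{smooth} hyperplane sections of Grassmannians, by Debarre-Voisin \cite{dv}, Kuznetsov \cite{kuznetsov}, and Bernardara-Fatighenti-Manivel \cite{bfm}. Galkin, Leung, Li, and Xiong \cite{gllx} classified the smooth sections whose Hodge numbers lie on the diagonal. The classes behind Theorem~\ref{t.divisor} should be thought of as limits of off-diagonal Hodge classes of smooth sections.

We do not classify all the Schubert varieties with surjective forgetful map, and we do not compute the moving part in positive characteristic.
\end{remark}

\section{Background}

Let $T$ be a split torus of rank $r$, with character group $M$ and representation ring $R(T)=\ZZ[M]$. Fix a basis $\chi_1,\dots,\chi_r$ of $M$. Our class of $T$-schemes contains all normal $T$-varieties \cite{sumihiro}. It is closed under products and under passing to invariant locally closed subschemes.

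\subsection{Equivariant $K$-theory}\label{ss.K}

We write $K^T(X)$ for the nonconnective $K$-theory spectrum of equivariant perfect complexes. It is a module over the commutative ring spectrum $K^T(k)$. The stack $[X/T]$ is perfect \cite{hr}, so the theorems of Thomason and Trobaugh \cite{tt} apply to it; see \cite[\S4]{hk}. We use the following properties.

\begin{enumerate}[(a)]
\item If $X=U\cup V$ is a cover by invariant open sets, then
\[
 K^T(X)\to K^T(U)\oplus K^T(V)\to K^T(U\cap V)
\]
is a cofiber sequence.

\item If $T$ acts linearly on $\PP^1$ and $\mathcal L$ is an equivariant line bundle of degree $\pm1$, then $\OO$ and $\mathcal L$ give an equivalence $K^T(X)^{\oplus2}\simeq K^T(X\times\PP^1)$.

\item If $T$ acts on itself by translation, then $K^T(X\times T)\simeq K(X)$.

\item Each $t\in T(k)$ is an equivariant automorphism of $X$, and acts on $K^T(X)$ by a map naturally homotopic to the identity.
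\end{enumerate}

Homotopy $K$-theory $KH^T(X)$ is the geometric realization of $K^T(X\times\Delta^\bullet)$, where $T$ acts trivially on the algebraic simplices. One defines $KH(X)$ in the same way.

\subsection{Nil groups}

For a scheme $Y$, let $NK(Y)$ be the fiber of the restriction $K(Y\times\AA^1)\to K(Y)$ to the origin. It vanishes when $Y$ is smooth.

\begin{lemma}\label{l.nil}
The groups $NK_n(Y)$ are $\QQ$-vector spaces in characteristic zero, and $p$-primary torsion groups in characteristic $p$. If $c\in k^\times$ has infinite order, and $[c]$ denotes the automorphism induced by scaling $\AA^1$ by $c$, then $1-[c]$ is bijective on $NK_n(Y)$.
\end{lemma}

\begin{proof}
By Mayer-Vietoris we may assume that $Y$ is affine. Then $NK_n(Y)$ is a continuous module over the ring $W(k)$ of big Witt vectors, and $[c]$ is multiplication by the Teichm\"uller element of $c$ \cite{weibel}. This gives the first assertion.

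In characteristic zero, $W(k)$ is a product of copies of $k$, in which $1-[c]$ has components $1-c^m$. In characteristic $p$, it is a product of copies of the local ring of $p$-typical Witt vectors, and the components are $1-[c^m]$, for $m$ prime to $p$. In both cases $1-[c]$ is a unit.
\end{proof}

\subsection{Hochschild and cyclic homology}

Assume that $k$ has characteristic zero. We write $HH(X)$ and $HC(X)$ for Hochschild and cyclic homology \emph{over $\QQ$}, and $HH(X/k)$ for Hochschild homology over $k$. Each is computed by the \v{C}ech complex of a finite invariant affine cover. They are therefore homologically bounded below, and graded by $M$. A subscript $\lambda$ denotes the part of weight $\lambda\in M$. There is a natural decomposition \cite{bf}
\begin{equation}\label{e.hkr}
 HH_n(X/k)=\bigoplus_{p-q=n}H^{p,q}(X).
\end{equation}

\begin{lemma}\label{l.hh}
Let $X$ be a $T$-scheme and $\lambda\in M$.
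\begin{enumerate}[(i)]
\item Either $HH_*(X)_\lambda$ and $HH_*(X/k)_\lambda$ both vanish, or their lowest nonzero groups occur in the same degree and are isomorphic.
\item If $\lambda\ne0$, there are exact sequences
\[
 0\to HC_{n-1}(X)_\lambda\to HH_n(X)_\lambda\to HC_n(X)_\lambda\to0.
\]
They identify $HC_n(X)_\lambda$ with the image of the Connes operator $B\colon HH_n(X)_\lambda\to HH_{n+1}(X)_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $HH(X/k)\simeq HH(X)\otimes^L_{HH(k)}k$, and $HH(k)$ is connective with $HH_0(k)=k$. This proves (i).

For (ii), choose a cocharacter that pairs nontrivially with $\lambda$. It defines compatible derivations $D$ of the coordinate rings of the invariant affine opens. Goodwillie's Cartan homotopy formula \cite{goodwillie}, \cite[\S4.1]{loday} shows that $L_D\circ S=0$ on cyclic homology, where $L_D$ is the Lie derivative and $S$ is the periodicity operator. The homotopy is natural in the algebra and the derivation, so it applies to the \v{C}ech complex. In weight $\lambda$, the operator $L_D$ is a nonzero integer. Hence $S=0$ there, and the Connes exact sequence breaks up as stated.
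\end{proof}

Let $HC^{\cdh}$ be the cdh sheafification of $HC$. Both $HC^{\cdh}$ and $KH$ take abstract blowup squares to cartesian squares, the latter by \cite{haesemeyer}. On smooth schemes they agree with $HC$ and $K$, respectively \cite{chsw,chw}.

\begin{theorem}[\cite{chsw}, {\cite[Theorem~1.6]{chw}}]\label{t.trace}
Let $\mathcal F(X)$ be the fiber of $K(X)\to KH(X)$. Then $\mathcal F(X)$ is naturally equivalent to the suspension of the fiber of $HC(X)\to HC^{\cdh}(X)$.
\end{theorem}

\section{The spectral sequence}\label{s.ss}

For $\chi\in M$, let $\GG_\chi$ be $\GG_m$ with $T$ acting through $\chi$. It is the intersection of the two standard charts $\AA_+$ and $\AA_-$ of a projective line with $T$-action. For a $T$-scheme $Y$, the zero sections give splittings
\[
 K^T(Y\times\AA_\pm)\simeq K^T(Y)\oplus N^\pm_\chi(Y).
\]
Set $N_\chi=N_\chi^+\oplus N_\chi^-$, and let $C_\chi$ be the cofiber of $1-\ee^\chi$ on $K^T(k)$. Tensor products in this section are over $K^T(k)$.

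\begin{lemma}\label{l.rankone}
There is an equivalence of $K^T(k)$-modules
\[
 K^T(Y\times\GG_\chi)\simeq \bigl(C_\chi\otimes K^T(Y)\bigr)\oplus N_\chi(Y),
\]
natural in $Y$. It identifies pullback from $Y$ with the canonical map $K^T(Y)\to C_\chi\otimes K^T(Y)$.
\end{lemma}

\begin{proof}
Choose an equivariant line bundle $\mathcal L$ of degree $\pm1$ on $\PP^1$ that is trivial on $\AA_+$, and is given by the character $\chi$ on $\AA_-$. By \S\ref{ss.K}(a) and (b), $K^T(Y\times\GG_\chi)$ is the cofiber of a map
\[
 K^T(Y)^{\oplus2}\to K^T(Y)^{\oplus2}\oplus N_\chi(Y).
\]
On each chart, $\OO$ and $\mathcal L$ are pulled back from $\Spec k$. The map therefore factors through $K^T(Y)^{\oplus 2}$, with matrix
\[
 \begin{pmatrix}1&1\\ 1&\ee^\chi\end{pmatrix}.
\]
The cofiber of this matrix is $C_\chi\otimes K^T(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.ss}]
Abbreviate $\GG_{\chi_i}$, $C_{\chi_i}$, $N_{\chi_i}$ to $\GG_i$, $C_i$, $N_i$. Since $\GG_1\times\dots\times\GG_r=T$, applying Lemma~\ref{l.rankone} repeatedly gives a natural equivalence
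\begin{equation}\label{e.split}
 K(X)\simeq U(X)\oplus\bigoplus_{i=1}^rP_i(X),
\end{equation}
where
\begin{align*}
 U(X)&=C_r\otimes\dots\otimes C_1\otimes K^T(X),\\
 P_i(X)&=C_r\otimes\dots\otimes C_{i+1}\otimes N_i(X\times\GG_1\times\dots\times\GG_{i-1}).
\end{align*}
Define $K_n(X)^{\un}=\pi_nU(X)$ and $K_n(X)^{\mov}=\bigoplus_i\pi_nP_i(X)$.

The spectrum $U(X)$ is the total cofiber of an $r$-dimensional cube with $K^T(X)$ at each vertex. The corresponding finite filtration gives a spectral sequence whose $E^1$ page is the Koszul complex of $K^T_*(X)$ on the elements $1-\ee^{\chi_i}$. These form a regular sequence in $R(T)$ with quotient $\ZZ$, so the $E^2$ page is as stated. The edge map is pullback to $X\times T$, which is the forgetful map. By \S\ref{ss.K}(d), the group $T(k)$ acts trivially on the $E^1$ page. Hence $K_n(X)^{\un}$ is unipotent.

To study the moving part, let $X'=T\times X$, with $T$ acting on the first factor only. The action map $a\colon X'\to X$ is equivariant, so $a^*$ respects \eqref{e.split}. It is split injective, because $a$ has a non-equivariant section. Thus $K_n(X)^{\mov}$ is a $T(k)$-submodule of $K_n(X')^{\mov}$, and is a direct summand of it as a group.

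For any $T$-scheme $Z$ we have $K^T(X'\times Z)\simeq K(X\times Z)$. Under this equivalence, the action of $t\in T(k)$ on $X'$ becomes the action of $t^{-1}$ on $Z$. In particular,
\[
 N_i(X'\times\GG_1\times\dots\times\GG_{i-1})\simeq NK(X\times\GG_m^{\,i-1})^{\oplus2}.
\]
This vanishes if $X$ is smooth. In general, Lemma~\ref{l.nil} shows that its homotopy groups are $\QQ$-vector spaces or $p$-primary torsion groups. These properties pass to cofibers and summands, and so to $K_n(X)^{\mov}$.

Now suppose $c\in k^\times$ has infinite order. Define $t_i\in T(k)$ by $\chi_i(t_i)=c$ and $\chi_j(t_i)=1$ for $j\ne i$. It acts on the two copies of $NK$ above by $[c]$ and $[c^{-1}]$. By Lemma~\ref{l.nil}, $t_i-1$ is an equivalence of $P_i(X')$. It follows that $K_n(X)^{\mov}$ has no nonzero submodule that is unipotent for the group generated by $t_1,\dots,t_r$. This proves the characterization of $K_n(X)^{\un}$.

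Finally, apply \eqref{e.split} to $X\times\Delta^\bullet$ and realize. Scalar multiplication $\AA^1\times\AA_\pm\to\AA_\pm$ is an equivariant homotopy from the identity to zero, so the terms $P_i$ become trivial. We obtain
\begin{equation}\label{e.kh}
 KH(X)\simeq C_r\otimes\dots\otimes C_1\otimes KH^T(X),
\end{equation}
and the moving part maps to zero in $KH_n(X)$.
\end{proof}

\section{The moving part and the cotangent complex}

In this section $k$ has characteristic zero, and ``unipotent'' refers to the subgroup $T(\QQ)\subseteq T(k)$. Taking $c=2$ in the proof above shows that $K_n(X)^{\mov}$ has no nonzero unipotent submodule.

Fix $t\in T(\QQ)$ such that $\chi_1(t),\dots,\chi_r(t)$ are distinct primes. The numbers $\lambda(t)$, for $\lambda\in M$, are then distinct. For a $T(\QQ)$-module $V$, let $V_\lambda$ be the generalized eigenspace of $t$ on $V_\QQ$ with eigenvalue $\lambda(t)$. On Hochschild and cyclic homology, this agrees with the grading by weights.

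\begin{lemma}\label{l.unip}
If $X$ is a complete $T$-scheme, then $KH_n(X)$ and $HC^{\cdh}_n(X)$ are unipotent.
\end{lemma}

\begin{proof}
For $KH$, this follows from \eqref{e.kh} and \S\ref{ss.K}(d).

Suppose next that $X$ is smooth. The connected group $T$ acts trivially on de Rham cohomology, and the Hodge spectral sequence degenerates, so $T$ acts trivially on each $H^{p,q}(X)$. By \eqref{e.hkr} and Lemma~\ref{l.hh}, $HC^{\cdh}_n(X)=HC_n(X)$ has weight zero.

In general, take an equivariant resolution $\widetilde X\to X_{\mathrm{red}}$. It is an isomorphism outside an invariant closed subset $Z$, and both $Z$ and its preimage have smaller dimension than $X$. The long exact sequence of this abstract blowup square gives the result, by induction on dimension.
\end{proof}

\begin{proposition}\label{p.hc}
If $X$ is a complete $T$-scheme, then
\[
 K_n(X)^{\mov}=\bigoplus_{\lambda\ne0}K_n(X)_\lambda,
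\]
and $K_n(X)_\lambda\cong HC_{n-1}(X)_\lambda$ for each $\lambda\neq0$.
\end{proposition}

\begin{proof}
By Theorem~\ref{t.trace} and Lemma~\ref{l.unip}, the maps
\[
 K_n(X)\longleftarrow\pi_n\mathcal F(X)\longrightarrow HC_{n-1}(X)
\]
have unipotent kernels and cokernels. It follows that $K_n(X)_\QQ$ is the sum of the spaces $K_n(X)_\lambda$, that both maps are isomorphisms on the generalized eigenspaces with $\lambda\ne0$, and that $K_n(X)_0$ is unipotent.

The summand $K_n(X)^{\un}$ contributes only to the eigenspace with $\lambda=0$. The summand $K_n(X)^{\mov}$ is a $\QQ$-vector space with no nonzero unipotent submodule, so it contributes nothing to that eigenspace.
\end{proof}

Theorem~\ref{t.criterion} now follows from a statement about one weight at a time.

\begin{theorem}\label{t.weight}
Let $X$ be a complete $T$-scheme over $\CC$, and let $\lambda\ne0$. If $H^{p,q}(X)_\lambda=0$ for all $q>p$, then $K^\circ(X)_\lambda=0$. Otherwise, let $e\ge1$ be the largest value of $q-p$ for which $H^{p,q}(X)_\lambda\neq0$. Then
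\[
 K_{1-e}(X)_\lambda\cong\bigoplus_{q-p=e}H^{p,q}(X)_\lambda,
\]
and $K^\circ(X)_\lambda$ is uncountable.
\end{theorem}

\begin{proof}
In the first case, \eqref{e.hkr} and Lemma~\ref{l.hh}(i) give $HH_{-1}(X)_\lambda=0$. Its quotient $HC_{-1}(X)_\lambda\cong K^\circ(X)_\lambda$ vanishes too.

In the second case, $-e$ is the lowest degree in which $HH_*(X)_\lambda$ is nonzero. Lemma~\ref{l.hh} gives
\[
 HC_{-e}(X)_\lambda\cong HH_{-e}(X)_\lambda\cong HH_{-e}(X/\CC)_\lambda,
\]
which is the displayed formula. This is a nonzero complex vector space, so we are done if $e=1$.

Suppose $e\ge2$. The scheme $X$, with its action and an invariant affine cover, descends to a $T$-scheme $X_0$ over a countable subfield $k_0\subset\CC$. Since $HH_*(X/\CC)=HH_*(X_0/k_0)\otimes_{k_0}\CC$, the lowest nonzero group of $HH_*(X_0)_\lambda$ is also in degree $-e$. Choose a nonzero element $\alpha$ of this group. Then $B\alpha\ne0$, by Lemma~\ref{l.hh}(ii).

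Let $\{u_i\}$ be a transcendence basis of $\CC$ over $k_0$; it is uncountable. The field $\CC$ is a filtered colimit of \'etale algebras over the polynomial ring $k_0[u_i]$. The K\"unneth formula and \'etale base change \cite{wg} therefore give
\[
 HH_*(X)\cong\bigl(HH_*(X_0)\otimes_{k_0}\CC\bigr)\otimes_\QQ\textstyle\bigwedge^*\langle du_i\rangle .
\]
For each set $I$ of $e-1$ indices, the class $\alpha\,du_I$ lies in $HH_{-1}(X)_\lambda$. The classes $B(\alpha\,du_I)=(B\alpha)\,du_I$ are linearly independent. By Lemma~\ref{l.hh}(ii), $HC_{-1}(X)_\lambda$ is uncountable.
\end{proof}

\section{Localization}

From now on $k=\CC$. The next result transfers moving classes from a fixed component to the ambient variety.

\begin{proposition}\label{p.local}
Let $X$ be a complete $T$-scheme, and let $F\subseteq X$ be a connected invariant closed subscheme that is regularly embedded. Suppose a cocharacter $\gamma\colon\GG_m\to T$ acts trivially on $F$, and with no zero weight on its normal bundle. If $K^\circ(F)^{\mov}\neq0$, then $K^\circ(X)^{\mov}\ne0$.
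\end{proposition}

\begin{proof}
Choose $\lambda\ne0$ with $K^\circ(F)_\lambda\ne0$. By Theorem~\ref{t.weight}, $\lambda$ is a weight of some $H^{p,q}(F)$, so $\langle\lambda,\gamma\rangle=0$.

Let $c$ be the codimension of $F$, and use $\gamma$ to form the bundle
\[
 \pi\colon Y=X\times^{\GG_m}(\AA^{c+1}\smallsetminus 0)\to\PP^c.
\]
This is a complete $T$-scheme, with $T$ acting along the fibers. It contains $F\times\PP^c$ by a regular embedding $\iota$. The conormal bundle of $\iota$ has the form
\[
 \mathcal N=\bigoplus_{w\ne0}\mathcal N_w\boxtimes\OO(w),
\]
where the ranks of the bundles $\mathcal N_w$ add up to $c$.

The self-intersection formula \cite{thomason} says that $\iota^*\iota_*$ is multiplication by $\sum_j(-1)^j[\bigwedge^j\mathcal N]$. Write $K^\circ(F\times\PP^c)=K^\circ(F)[h]/(h^{c+1})$, with $h=1-[\OO(1)]$. The coefficient of $h^c$ in this class is a virtual vector bundle on $F$ of rank $\prod_w w^{\operatorname{rk}\mathcal N_w}\ne0$. Virtual bundles of rank zero are nilpotent, so the coefficient is invertible in $K^\circ(F)_\QQ$. Hence $\xi\mapsto\iota_*(\xi\boxtimes1)$ is an injective map of $T(\QQ)$-modules $K^\circ(F)_\QQ\to K^\circ(Y)_\QQ$. By Theorem~\ref{t.weight}, $H^{p,q}(Y)_\lambda\ne0$ for some $q>p$.

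Now filter $\bigwedge^p\LL_Y$ using the triangle $\pi^*\Omega^1_{\PP^c}\to\LL_Y\to\LL_{Y/\PP^c}$. The weight $\lambda$ part of $R^b\pi_*\bigwedge^a\LL_{Y/\PP^c}$ is the bundle associated to the $\GG_m$-module $H^{a,b}(X)_\lambda$. It is trivial, because $\langle\lambda,\gamma\rangle=0$. Since $H^s(\PP^c,\Omega^i)=0$ for $s\neq i$, the Leray spectral sequence shows that $H^{p,q}(Y)_\lambda$ is an iterated extension of subquotients of the spaces $H^{p-i,q-i}(X)_\lambda$. One of these must be nonzero, and Theorem~\ref{t.weight} gives $K^\circ(X)_\lambda\ne0$.
\end{proof}

\section{Toric varieties}

The groups $H^{p,q}$ can only grow under specialization. This gives a simple source of moving classes.

\begin{proposition}\label{p.toric}
Let $X$ be a complete simplicial toric variety with torus $T$. Suppose $X$ is a fiber of a flat proper family over an irreducible variety, whose general fiber is smooth and has $h^{p,q}\neq0$ for some $q>p$. Then $K^\circ(X)^{\mov}$ is uncountable.
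\end{proposition}

\begin{proof}
In a flat proper family, the derived pushforward of the $p$th exterior power of the relative cotangent complex is pseudo-coherent and commutes with base change. So $\dim H^{p,q}$ is upper semicontinuous, and $H^{p,q}(X)\neq0$. By Theorem~\ref{t.criterion}, it is enough to show that this space has no part of weight zero.

Let $U_\sigma$ be the affine open set of a cone $\sigma$. It is the product of a torus and a toric variety $U'$ with a fixed point. The coordinate ring of $U'$ has a polynomial resolution whose generators have nonzero weights in a strictly convex cone. The weight zero part of $\bigwedge^p\LL_{U_\sigma}$ is therefore $\bigwedge^p(\sigma^\perp\cap M)\otimes\CC$, placed in degree zero. This is also the weight zero part of the sections of $\widehat\Omega^p_X$, the sheaf of reflexive $p$-forms, and the identification is compatible with restriction. Thus $H^{p,q}(X)_0=H^q(X,\widehat\Omega_X^p)_0$. For complete simplicial $X$, the latter vanishes when $p\neq q$ \cite[Theorem~9.3.2]{cls}.
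\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.toric}]
The binomial hypersurface $X$ is smooth in codimension one, so it is a normal toric variety. Its polytope is a simplex, with vertices corresponding to $x_1,\dots,x_4$. Each group $A^i(X)_\QQ=\operatorname{Hom}(A_i(X),\QQ)$, for $0\le i\le3$, is therefore one-dimensional \cite{fs}. It is spanned by a power of the hyperplane class, which lifts to $A_T^*(X)$.

On the other hand, a smooth cubic threefold has $h^{1,2}=5$, so Proposition~\ref{p.toric} applies.
\end{proof}

\begin{remark}
Both obstructions in the Corollary occur for toric threefolds. The map $K^\circ(X)\to\opk^\circ(X)$ to operational $K$-theory factors through homotopy $K$-theory \cite{ap}, so it kills the moving part. The failure of surjectivity in \cite[Proposition~7.1]{agp} is detected in $\opk^\circ(X)$. In that example, then, some $E^\infty_{p,-p}$ with $p\ge1$ is nonzero.
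\end{remark}

\section{Schubert varieties}

\subsection{Twisted forms on Grassmannians}

Write $\Gr=\Gr(d,n)$ and $N=d(n-d)$. Let $T$ be the diagonal torus of $SL_n$. The proof of the following bound starts from Snow's description of the cohomology of twisted forms \cite{snow}.

\begin{lemma}\label{l.bott}
If $m\ge1$ and $H^s(\Gr,\Omega^j(-m))\ne0$, then $s-j\le mN/n$.
\end{lemma}

\begin{proof}
By Serre duality, $H^{s'}(\Gr,\Omega^{j'}(m))\ne0$, where $s'=N-s$ and $j'=N-j$. The irreducible summands of $\Omega^{j'}$ are indexed by the $d$-element subsets $A\subseteq\{1,\dots,n\}$ for which exactly $j'$ pairs $(a,b)\in A\times A^c$ have $a>b$. By Bott's theorem, the twist of this summand by $\OO(m)$ is acyclic if $a-b=m$ for some pair. Otherwise it has cohomology in a single degree, equal to the number of pairs with $a-b>m$. So there is a subset $A$, with no pair satisfying $a-b=m$, such that
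\[
 s-j=j'-s'=\#\{(a,b)\in A\times A^c : 0<a-b<m\}.
\]

Write $A=\{a_1<\dots<a_d\}$, and put $a_i=i$ for $i\le0$. The set of all $a_i$ is closed under subtracting $m$. Define integers $c_i\ge1$ by $a_i-m=a_{i-c_i}$. Then $c_i=m$ for $i\le0$. The sequence $c_i$ is nonincreasing, because $i-c_i$ is strictly increasing. For $1\le i\le d$, the interval $(a_i-m,a_i)$ contains exactly $m-c_i$ elements of $A^c$. Hence
\begin{equation}\label{e.count}
 s-j=dm-(c_1+\dots+c_d).
\end{equation}

Define $\varphi(i)$, for $i\le d$, by $\varphi(0)=0$ and $\varphi(i)-\varphi(i-1)=1/c_i$. For $i\le0$ we have $\varphi(i)=a_i/m$. For any $i$, the difference $\varphi(i)-\varphi(i-c_i)$ is a sum of $c_i$ terms, each at most $1/c_i$. So it is at most $1=(a_i-a_{i-c_i})/m$. By induction, $\varphi(i)\le a_i/m$ for all $i$. In particular,
\[
 \frac1{c_1}+\dots+\frac1{c_d}\le\frac nm.
\]
The Cauchy-Schwarz inequality gives $c_1+\dots+c_d\ge d^2m/n$. Substituting in \eqref{e.count}, we obtain $s-j\le dm-d^2m/n=mN/n$.
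\end{proof}

\subsection{The Schubert divisor}

Let $X\subset\Gr$ be the Schubert divisor. It is the zero scheme of a Pl\"ucker coordinate $f$, which is a $T$-eigenvector of some weight $\varpi\neq0$. Its ideal sheaf is $\II\cong\OO(-1)\otimes\CC f$.

\begin{proposition}\label{p.hodge}
If $N<2n$, then $H^{p,q}(X)=0$ for all $q>p$. If $N\ge2n$, then $H^{p,q}(X)=0$ for $q-p>N-2n+1$, and $n\varpi$ is a weight of $H^{n-1,N-n}(X)$.
\end{proposition}

\begin{proof}
There is a triangle $\Omega^1|_X\to\LL_X\to\II|_X[1]$. It gives $\bigwedge^p\LL_X$ a filtration with graded pieces $(\Omega^{p-m}\otimes\II^m)|_X[m]$, for $0\le m\le p$, in which $m=p$ is the last quotient. Push forward to $\Gr$, and resolve $\OO_X$ by $\II\to\OO$. The result is an equivariant filtration with graded pieces
\[
 \Omega^j\otimes\II^m[m],\qquad 0\le j\le p,\quad j+m\in\{p,p+1\},
\]
whose last quotient is $\II^{p+1}[p+1]$.

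Suppose one of these pieces has nonzero cohomology in degree $q$, so that $H^{q+m}(\Gr,\Omega^j(-m))\neq0$. If $m=0$, then $q=j=p$. If $m\ge1$, then Lemma~\ref{l.bott} gives $q+m-j\le mN/n$. Since $j\le p+1-m$, this implies
\begin{equation}\label{e.bound}
 q-p\le1+m\Bigl(\frac Nn-2\Bigr).
\end{equation}
When $N<2n$ the right side is less than $1$, which proves the first assertion.

Assume $N\ge2n$. If $1\le m\le n$, then \eqref{e.bound} gives $q-p\le N-2n+1$. If $m>n$, the same bound follows from $q+m\le N$ and $p\ge m-1$. Thus no graded piece has cohomology with $q-p>N-2n+1$, and the stated vanishing follows.

Now take $p=n-1$. No graded piece has cohomology in degree $N-n+1$, so the map to the last quotient induces a surjection
\[
 H^{n-1,N-n}(X)\to H^N(\Gr,\II^n).
\]
The canonical bundle of $\Gr$ is $\OO(-n)$, equivariantly for $SL_n$. The target is therefore the line $\CC f^n$, of weight $n\varpi$.
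\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.divisor}]
Suppose $N\ge2n$. By Proposition~\ref{p.hodge}, Theorem~\ref{t.weight} applies with $\lambda=n\varpi$ and $e=N-2n+1$. It shows that $K^\circ(X)^{\mov}$ and $K_{2n-N}(X)$ are uncountable.

Suppose $N<2n$. We show that restriction $K^\circ(\Gr)\to K^\circ(X)$ is surjective. This suffices, since every class on the smooth variety $\Gr$ lifts to $K_T^\circ(\Gr)$.

Let $E$ be either $KH$ or $HC^{\cdh}$. The complement of $X$ in $\Gr$ is $\AA^N$. The two compactifications $\Gr$ and $\PP^N$ of $\AA^N$ are dominated by a third. Applying descent for the two resulting abstract blowups, we see that the fiber of $E(\Gr)\to E(X)$ is equivalent to the fiber of $E(\PP^N)\to E(\PP^{N-1})$. By the projective bundle formula this is $E(\Spec\CC)$, which is connective. Hence both
\[
 K^\circ(\Gr)\to KH_0(X)\qquad\text{and}\qquad HC_0(\Gr)\to HC_0^{\cdh}(X)
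\]
are surjective.

Proposition~\ref{p.hodge}, together with \eqref{e.hkr} and Lemma~\ref{l.hh}(i), shows that $HH(X)$ is connective. So $HC(X)$ is connective as well. Theorem~\ref{t.trace} gives an exact sequence
\[
 HC_0(X)\to HC_0^{\cdh}(X)\to\pi_0\mathcal F(X)\to HC_{-1}(X)=0,
\]
whose first map is surjective by the previous paragraph. Thus $\pi_0\mathcal F(X)=0$, and $K^\circ(X)\to KH_0(X)$ is injective. Since $K^\circ(\Gr)$ surjects onto $KH_0(X)$, it surjects onto $K^\circ(X)$.
\end{proof}

\subsection{Almost all Schubert varieties}

Let $G$ be a semisimple group, with subgroups $T\subset B\subseteq P$ as usual. Let $Q=LU$ be another parabolic subgroup containing $B$, with unipotent radical $U$ and Levi factor $L\supseteq T$. Set $B_L=B\cap L$.

For a $T$-fixed point $x\in G/P$, the orbit $Lx$ is a flag variety of $L$. Consider the Schubert varieties
\[
 X=\overline{Bx}\subseteq G/P\qquad\text{and}\qquad F=\overline{B_Lx}\subseteq Lx.
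\]

\begin{lemma}\label{l.levi}
If $K^\circ(F)^{\mov}\ne0$, then $K^\circ(X)^{\mov}\ne0$.
\end{lemma}

\begin{proof}
Choose a cocharacter $\gamma$ that is central in $L$ and has positive weights on $U$. Taking limits under $\gamma$ defines a smooth retraction $\rho\colon Qx\to Lx$, whose fibers are the $U$-orbits. Since $B=B_LU$, we have $Bx=\rho^{-1}(B_Lx)$. Taking closures in $Qx$ gives $X\cap Qx=\rho^{-1}(F)$.

This subset is open in $X$, because $X$ lies in the closure of $Qx$. So $F$ is a section of a smooth morphism defined on an open subset of $X$, and it is regularly embedded. The fibers of its normal bundle are quotients of the Lie algebra of $U$, on which $\gamma$ has no zero weight. Now apply Proposition~\ref{p.local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.almost}]
By Theorem~\ref{t.criterion}, it is enough to count Schubert varieties with nonzero moving part. Let $D\subset\Gr(4,8)$ be the Schubert divisor. Here $N=2n=16$, so $K^\circ(D)^{\mov}\neq0$. The preimage of $D$ in the complete flag variety of $\CC^8$ is a Schubert variety $X_v$, for some $v\in S_8$. Pullback along a flag bundle is split injective on $K^\circ$, so $K^\circ(X_v)^{\mov}\ne0$.

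Set $m=\lfloor\ell/8\rfloor$; we may assume $m\ge1$. The Dynkin diagram of $G$ then contains a subdiagram of type $A_{\ell-1}$, and hence one of type $(A_7)^m$. Let $L$ be the corresponding Levi subgroup, with Weyl group $W_L=(S_8)^m$.

Each element $w$ of the Weyl group of $G$ is uniquely a product $uw'$, with $u=(u_1,\dots,u_m)\in W_L$ and $w'$ of minimal length in $W_Lw$. For $x=wB$, the variety $F$ is $X_{u_1}\times\dots\times X_{u_m}$. Each factor is an equivariant retract of $F$. If some $u_i$ equals $v$, it follows that $K^\circ(F)^{\mov}\ne0$, and Lemma~\ref{l.levi} gives $K^\circ(X_w)^{\mov}\ne0$. The proportion of $w$ for which no $u_i$ equals $v$ is $(1-1/8!)^m$.

For Grassmannians, the fixed points are the coordinate subspaces of $\CC^n$, which we record as binary words of length $n$. With $B$ upper triangular, the word of $D$ is $00010111$. Suppose the word of $x$ contains these eight letters consecutively. Let $L$ be the Levi subgroup of type $A_7$ acting on those eight coordinates. Then $F\cong D$, and Lemma~\ref{l.levi} applies. Looking at $\lfloor n/8\rfloor$ disjoint blocks of eight letters gives the stated bound.
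\end{proof}

\end{document}
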